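\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{H\"older continuity of $p(\cdot)$-harmonic differential forms\\ without higher integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balci, Sil and Surnachev proved that $p(\cdot)$-harmonic differential forms are locally H\"older continuous if the exponent, the weight and the right-hand side are. We give a short proof of this theorem. The solution is compared with a solution of the frozen system whose boundary values are taken from a mollification. Apart from the Uhlenbeck--Hamburger estimate for constant coefficients and Campanato's criterion, the argument uses only convexity and one integration by parts. It needs no Gehring lemma, no gauge fixing and no theory of variable exponent spaces.
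\end{abstract}

\section{Introduction}

On an $n$-dimensional Riemannian manifold $M$, possibly with boundary, consider the quasilinear system
\begin{equation}\label{eq:main}
d^*\bigl(a(x)(\mu^2+|\omega|^2)^{\frac{p(x)-2}{2}}\omega\bigr)=d^*F,\qquad d\omega=0,
\end{equation}
for an $\mathbb{R}^N$-valued form $\omega$ of degree $k+1$. Here $\mu\geq0$ is a constant and
\begin{equation}\label{eq:bounds}
1<p^-\leq p(x)\leq p^+<\infty,\qquad 0<a^-\leq a(x)\leq a^+<\infty .
\end{equation}
We give new proofs of the following statements of Balci, Sil and Surnachev.
\begin{enumerate}
\item If $p$, $a$ and $F$ are locally H\"older continuous, then so is every local weak solution $\omega$. The H\"older exponent depends only on $n$, $N$, $p^\pm$ and the H\"older exponents of the data.
\item For data that are H\"older continuous up to the boundary, the same holds up to the boundary under the homogeneous Dirichlet or Neumann condition.
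\end{enumerate}
The first statement is the main result of \cite{BSS} (Theorem~4.11 there). It is proved in full generality in Theorem~\ref{th:main}. The second follows from the first by reflection. It is made precise in Theorem~\ref{th:global}, where the homogeneous Neumann condition includes the vanishing of the normal part of $F$ (see Remark~\ref{rem:neumann}).

For constant $p$ and $a$ and for $F=0$, H\"older continuity is due to Uhlenbeck \cite{Uhl} and Hamburger \cite{Ham}. Later results for forms with a constant exponent include \cite{BeckStr,Sil}. For a variable exponent and $k=0$, when $\omega$ is locally a gradient, the theorem goes back to Coscia and Mingione \cite{CosMin} and to Acerbi and Mingione \cite{AceMin}.

The method of \cite{CosMin,AceMin} is to freeze the exponent at its maximum $q$ over a small ball $B_R$, and to solve the frozen problem with the boundary values of the solution. For this one has to know that $\omega\in L^q(B_R)$, so the proof starts with a higher integrability theorem obtained from Gehring's lemma. Higher integrability is then needed again, in quantitative form, to control a logarithmic error term. This first step is also present in later work on more general growth conditions, for example \cite{HasOk,ChoiOh}. For forms it is more expensive, because the reverse H\"older inequality requires a potential of $\omega$ in a suitable gauge. In \cite{BSS} the potential comes from the variable exponent Hodge theory developed in \cite{BSSHodge}.

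We avoid this step by giving the frozen problem the boundary values of the mollification $\omega_\varepsilon$, with $\varepsilon=R^2$. This form is closed and bounded by a power of $1/R$, so freezing the coefficients changes its energy only by a factor $1+O(R^{\alpha/2})$, where $\alpha$ is the H\"older exponent of the data. For the frozen solution we only need to \emph{lower} the exponent from $q$ to $p(x)$, and this produces no logarithm. It remains to see that $\omega_\varepsilon$ is close to $\omega$, which follows by testing the equation once. A single inequality between the scales $r$ and $r^{1+\theta}$ then gives both the energy bound and the decay of the oscillation. The Meyers and Morrey estimates of \cite{BSS}, which hold under weaker hypotheses on the data, are neither used nor reproved.

The separate ingredients are classical. Freezing at the maximum of $p$ and the pair of scales $r$, $r^{1+\theta}$ are taken from \cite{CosMin,AceMin,BSS}. Lemma~\ref{lem:jensen} is a quantitative form of Zhikov's argument for the density of smooth functions \cite{Zhi}; compare the key estimate in \cite[Theorem~4.2.4]{DHHR}. Lemma~\ref{lem:moll} combines de~Rham's homotopy formula for mollifiers \cite{deRham} with the integration by parts behind the div-curl lemma \cite{Mur}. Anzellotti and Giaquinta \cite{AnzGia} mollify a minimizer before comparing it with the solution of a simpler problem in their work on partial regularity, and mollified boundary values are standard in approximation schemes for $(p,q)$-growth \cite{ELM}. Minimization over an affine space of closed forms is usual in nonlinear Hodge theory \cite{ISS}. Our contribution is to combine these devices into a comparison estimate, Proposition~\ref{prop:comp}, whose proof uses only the natural integrability of $\omega$.

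Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:plap} defines weak solutions and states the constant coefficient estimate. The regularity proofs are in Section~\ref{sec:reg}, and the Appendix (Section~\ref{sec:app}) verifies three elementary pointwise inequalities.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We fix integers $n\geq2$, $N\geq1$ and $0\leq k\leq n-1$. The manifold $M$ is of class $C^{1,1}$ and has a Lipschitz metric $g_{ij}$. We write $g=\det\{g_{ij}\}$ and $dV=\sqrt g\,dx$. The interior of $M$ is $\mathring M$, its boundary is $bM$, and $\nu$ is the outer unit conormal. All our arguments are local, so orientability plays no role.

The bundle of $\mathbb{R}^N$-valued $k$-forms is denoted by $\Lambda^k$ and its scalar product by $\langle\cdot,\cdot\rangle$. The exterior product $\wedge$ and the interior product $\lrcorner$ act on each of the $N$ components. A measurable form belongs to $L^{p(\cdot)}$ if $|\omega|^{p(x)}$ is integrable, and $p'=p/(p-1)$. In a chart, $B_r=B_r(x_0)$ is a Euclidean ball and $\fint$ is the mean value with respect to Lebesgue measure.

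\subsection{Mollifiers and Campanato's criterion}

Fix an even function $m\in C_c^\infty(B_1(0))$ with $m\geq0$ and $\int m=1$. For a locally integrable function or form $v$ on a domain of $\mathbb{R}^n$ we set
\[
v_t(x)=\int m(z)\,v(x+tz)\,dz,\qquad t>0 .
\]
In particular, $|v|_t$ is the mollification of $|v|$. Mollification commutes with $d$.

We use Campanato's criterion \cite{Cam} in the following form. Let $\Omega'\Subset\Omega\subset\mathbb{R}^n$ be open, $v\in L^1(\Omega)$ and $0<\gamma<1$. If there are $c,\rho_0>0$ such that
\begin{equation}\label{eq:camp}
\inf_{\xi}\fint_{B_\rho(x_0)}|v-\xi|\,dx\leq c\rho^\gamma\qquad\text{for all }x_0\in\Omega',\ 0<\rho\leq\rho_0,
\end{equation}
where the infimum is over constants $\xi$, then $v$ has a representative in $C^{0,\gamma}_{\mathrm{loc}}(\Omega')$.

\section{The $p$-Laplacian for differential forms}\label{sec:plap}

\begin{definition}\label{def:local}
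A form $\omega\in L^{p(\cdot)}_{\mathrm{loc}}(\mathring M;\Lambda^{k+1})$ is a \emph{local weak solution} of \eqref{eq:main} if
\begin{equation}\label{eq:weak}
\int_M\bigl\langle a(x)(\mu^2+|\omega|^2)^{\frac{p(x)-2}{2}}\omega-F,\,d\phi\bigr\rangle\,dV=0,
\qquad
\int_M\langle\omega,d^*\psi\rangle\,dV=0
\end{equation}
for all Lipschitz forms $\phi$ and $\psi$, of degrees $k$ and $k+2$, with compact support in $\mathring M$.
\end{definition}

The Hodge star preserves Lipschitz forms, so the second identity says that $d\omega=0$ in the sense of distributions in every chart.

\begin{definition}\label{def:bc}
Let $M$ be compact and let $\omega\in L^{p(\cdot)}(M;\Lambda^{k+1})$ be a local weak solution. It satisfies the \emph{homogeneous Dirichlet condition} if \eqref{eq:weak} holds for all Lipschitz $\psi$ and for all Lipschitz $\phi$ with $\nu\wedge\phi=0$ on $bM$. It satisfies the \emph{homogeneous Neumann condition} if $\nu\lrcorner F=0$ on $bM$ and the first identity in \eqref{eq:weak} holds for all Lipschitz $\phi$.
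\end{definition}

The only regularity theorem that we use is the classical one for constant coefficients, due to Uhlenbeck \cite{Uhl} for $q\geq2$ and to Hamburger \cite[Theorem~4.1]{Ham} for all $q>1$.

\begin{theorem}[Uhlenbeck, Hamburger]\label{th:UH}
There are $\beta\in(0,1)$ and $c_0>0$, depending only on $n$, $N$, $p^-$, $p^+$, with the following property. Let $q\in[p^-,p^+]$ and $\mu\geq0$ be constants, and let $h\in L^q(B_R;\Lambda^{k+1})$ be a local weak solution of
\begin{equation}\label{eq:frozen}
d^*\bigl((\mu^2+|h|^2)^{\frac{q-2}{2}}h\bigr)=0,\qquad dh=0
\end{equation}
in a ball $B_R=B_R(x_0)$ with the Euclidean metric. Then $h$ is continuous, and for $0<\rho<R/2$
\begin{equation}\label{eq:UH}
|h(x_0)|+\Bigl(\frac R\rho\Bigr)^{\beta}\sup_{B_\rho}|h-h(x_0)|\leq c_0\Bigl(\fint_{B_R}(\mu^2+|h|^2)^{\frac q2}\,dx\Bigr)^{\frac1q}.
\end{equation}
\end{theorem}

\begin{remark}
This is the same external input as in \cite[Theorem~3.1]{BSS}, in its oscillation form and restricted to the flat metric. The papers \cite{Uhl,Ham} treat one exponent at a time. The uniformity of the constants for $q\in[p^-,p^+]$ comes from their proofs, as noted in \cite[Remark~1]{BSS}, and we rely on it in the same way.
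\end{remark}

\begin{remark}\label{rem:metric}
A constant metric with eigenvalues in $[\ell^{-1},\ell]$ becomes Euclidean after a linear change of variables. Its ball of radius $R/\sqrt\ell$ about $x_0$ lies in $B_R$, and its ball of radius $\rho\sqrt\ell$ contains $B_\rho$. Hence \eqref{eq:UH} holds for such a metric whenever $\rho<R/(2\ell)$, with the same $\beta$ and with $c_0$ depending also on $\ell$.
\end{remark}

\section{Regularity for the $p(x)$-Laplacian for forms}\label{sec:reg}

Our aim is the following theorem. If $p$, $a$ and $F$ have different H\"older exponents, $\alpha$ stands for the smallest one.

\begin{theorem}\label{th:main}
Let $0<\alpha<1$. Let $p,a\in C^{0,\alpha}_{\mathrm{loc}}(\mathring M)$ satisfy \eqref{eq:bounds} and let $F\in C^{0,\alpha}_{\mathrm{loc}}(\mathring M;\Lambda^{k+1})$. Then every local weak solution of \eqref{eq:main} belongs to $C^{0,\gamma}_{\mathrm{loc}}(\mathring M;\Lambda^{k+1})$, where
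\[
\gamma=\frac{\alpha\beta}{8(n+\beta)p^+}
\]
and $\beta=\beta(n,N,p^-,p^+)$ is given by Theorem~\ref{th:UH}.
\end{theorem}

We work in a ball $\Omega$ compactly contained in an interior chart. From now on $\xi\cdot\zeta$ and $|\xi|$ are the Euclidean product and norm of the coefficients of forms. On $(k+1)$-forms we have $\langle\xi,\zeta\rangle=G(x)\xi\cdot\zeta$ with a symmetric, uniformly positive definite matrix $G$. Constants $c\geq1$ may depend on $\Omega$, on the data in $\Omega$ and on $\int_\Omega|\omega|^{p(x)}dx$, but not on the points and radii under consideration. Put
\[
f(x,\xi)=K+b(x)\bigl(\mu^2+G(x)\xi\cdot\xi\bigr)^{\frac{p(x)}2}-H(x)\cdot\xi,
\qquad b=\frac{a\sqrt g}{p},\qquad H=\sqrt g\,GF .
\]
The coefficients $b,G,H,p$ belong to $C^{0,\alpha}(\overline\Omega)$, and $f$ is convex and $C^1$ in $\xi$. By Young's inequality we can fix the constant $K$, in terms of the bounds for the coefficients, so that
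\begin{equation}\label{eq:growth}
1+c^{-1}|\xi|^{p(x)}\leq f(x,\xi)\leq c(1+|\xi|)^{p(x)},\qquad |\partial_\xi f(x,\xi)|\leq c(1+|\xi|)^{p(x)-1}.
\end{equation}
The energy density and the flux of the solution are
\[
e(x)=f(x,\omega(x)),\qquad \sigma(x)=\partial_\xi f(x,\omega(x)).
\]
Thus $1\leq e\in L^1(\Omega)$ and $|\sigma|^{p'(x)}\leq ce$, and \eqref{eq:weak} gives
\begin{equation}\label{eq:EL}
\int_\Omega\sigma\cdot d\phi\,dx=0\quad\text{for all }\phi\in C_c^\infty(\Omega;\Lambda^k),\qquad d\omega=0 .
\end{equation}
We measure the deviation from $\omega$ by the Taylor remainder, or Bregman distance,
\[
D(x,\xi)=f(x,\xi)-e(x)-\sigma(x)\cdot(\xi-\omega(x))\geq0 .
\]
The following pointwise facts are proved in the Appendix.

\begin{lemma}\label{lem:alg}
For $x,y\in\Omega$, every $\xi$ and $0<\lambda\leq1$,
\begin{align}
f(x,\xi)&\leq(1+c|x-y|^\alpha)\,f(y,\xi)\qquad\text{if }p(x)\leq p(y),\label{eq:down}\\
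f(x,\xi)&\leq(2+|\xi|)^{c|x-y|^\alpha}f(y,\xi),\label{eq:up}\\
|\omega(x)-\xi|^{p(x)}&\leq c\lambda f(x,\xi)+c\lambda^{-1}D(x,\xi).\label{eq:conv}
\end{align}
\end{lemma}

\subsection{Estimates for the mollified solution}

\begin{lemma}\label{lem:jensen}
Let $0<t\leq1$ and $\overline B_t(x)\subset\Omega$. Then
\begin{equation}\label{eq:move}
f(y,\omega_t(x))\leq(1+ct^{\alpha/4})\,f(y',\omega_t(x))\qquad\text{for }y,y'\in\Omega,\ |y-y'|\leq2\sqrt t,
\end{equation}
and
\begin{equation}\label{eq:jensen}
f(x,\omega_t(x))\leq(1+ct^{\alpha/4})\,e_t(x),\qquad \bigl(|\omega|_t(x)\bigr)^{p(x)}\leq c\,e_t(x).
\end{equation}
\end{lemma}

\begin{proof}
Since $\omega\in L^1(\Omega)$, we have $|\omega_t(x)|\leq|\omega|_t(x)\leq ct^{-n}$. So \eqref{eq:move} follows from \eqref{eq:up} and
\[
(ct^{-n})^{ct^{\alpha/2}}=\exp\bigl(ct^{\alpha/2}\log(ct^{-n})\bigr)\leq1+ct^{\alpha/4}.
\]
Let $y'$ be a minimum point of $p$ on $\overline B_t(x)$. Jensen's inequality and \eqref{eq:down} give
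\[
f(y',\omega_t(x))\leq\int m(z)f(y',\omega(x+tz))\,dz\leq(1+ct^\alpha)\,e_t(x).
\]
Together with \eqref{eq:move} for $y=x$, this proves the first inequality in \eqref{eq:jensen}. In the same way,
\[
\bigl(|\omega|_t(x)\bigr)^{p(x)}\leq(ct^{-n})^{ct^\alpha}\bigl(|\omega|_t(x)\bigr)^{p(y')}\leq c\int m(z)|\omega(x+tz)|^{p(y')}dz\leq c\,e_t(x).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:moll}
Let $B_{3R}\Subset\Omega$, $R\leq1$ and $\varepsilon=R^2$. Then
\[
\int_{B_R}D(x,\omega_\varepsilon)\,dx\leq cR^{\alpha/2}\int_{B_{3R}}e\,dx .
\]
\end{lemma}

\begin{proof}
Write $E=\int_{B_{3R}}e\,dx$, and note that $\int_{B_{2R}}e_t\,dx\leq E$ for $0<t\leq\varepsilon$. Take $\eta\in C_c^\infty(B_{2R})$ with $0\leq\eta\leq1$, $\eta=1$ on $B_R$ and $|d\eta|\leq2/R$. Since $D\geq0$,
\[
\int_{B_R}D(x,\omega_\varepsilon)\,dx\leq\int\eta\,\bigl(f(x,\omega_\varepsilon)-e\bigr)\,dx-\int\eta\,\sigma\cdot(\omega_\varepsilon-\omega)\,dx=:I_1-I_2 .
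\]
We use \eqref{eq:jensen} and move the mollifier onto $\eta$. As $|\eta_\varepsilon-\eta|\leq2\varepsilon/R=2R$,
\[
I_1\leq cR^{\alpha/2}E+\int\eta\,(e_\varepsilon-e)\,dx=cR^{\alpha/2}E+\int(\eta_\varepsilon-\eta)\,e\,dx\leq cR^{\alpha/2}E .
\]

To estimate $I_2$ we use that $\omega$ is closed. On $B_{2R}$, for $0<t\leq\varepsilon$,
\[
\partial_t\omega_t=d\kappa^t,\qquad\text{where}\quad\kappa^t(x)=\int m(z)\,z\lrcorner\,\omega(x+tz)\,dz .
\]
For smooth closed forms this is Cartan's formula $\sum_jz^j\partial_j\omega=d(z\lrcorner\,\omega)$, with $z$ a constant vector. The general case follows by mollifying $\omega$, since both sides are convolutions of $\omega$ with smooth kernels. The form $\kappa^t$ is smooth and $|\kappa^t|\leq c|\omega|_t$. By Young's inequality and \eqref{eq:jensen},
\begin{equation}\label{eq:dom}
|\sigma|\,|\omega|_t\leq|\sigma|^{p'(x)}+\bigl(|\omega|_t\bigr)^{p(x)}\leq c\,(e+e_t)\qquad\text{on }B_{2R}.
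\end{equation}
Testing \eqref{eq:EL} with $\phi=\eta\kappa^t$ we therefore obtain
\[
\Bigl|\frac d{dt}\int\eta\,\sigma\cdot\omega_t\,dx\Bigr|=\Bigl|\int\sigma\cdot(d\eta\wedge\kappa^t)\,dx\Bigr|\leq\frac cR\,E .
\]
As $t\to0$, we have $\omega_t\to\omega$ almost everywhere and $e_t\to e$ in $L^1(B_{2R})$. Hence $\sigma\cdot\omega_t\to\sigma\cdot\omega$ in $L^1(B_{2R})$, by \eqref{eq:dom} and Vitali's theorem. Integration over $0<t<\varepsilon$ gives $|I_2|\leq c\varepsilon R^{-1}E=cRE$.
\end{proof}

\subsection{Comparison with the frozen system}

\begin{proposition}\label{prop:comp}
Let $B_{3R}\Subset\Omega$ and $R\leq1$. Let $y$ be a maximum point of $p$ on $\overline B_R$ and let $q=p(y)$. Then the system \eqref{eq:frozen} with the constant metric $g_{ij}(y)$ has a solution $h\in L^q(B_R;\Lambda^{k+1})$ such that
\begin{equation}\label{eq:comp}
\int_{B_R}(1+|h|)^q\,dx\leq c\int_{B_{3R}}e\,dx,\qquad
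\int_{B_R}|\omega-h|^{p(x)}\,dx\leq cR^{\alpha/4}\int_{B_{3R}}e\,dx .
\end{equation}
\end{proposition}

\begin{proof}
Let $\varepsilon=R^2$ and $E=\int_{B_{3R}}e\,dx$. Denote by $X$ the closure of $\{d\phi:\phi\in C_c^\infty(B_R;\Lambda^k)\}$ in $L^q(B_R;\Lambda^{k+1})$. The functional $v\mapsto\int_{B_R}f(y,v)\,dx$ is convex, continuous and coercive on the reflexive space $L^q$, so it has a minimizer $h$ in $\omega_\varepsilon+X$. All forms in $\omega_\varepsilon+X$ are closed. The constant form $H(y)$ drops out of the Euler--Lagrange equation, so $h$ solves \eqref{eq:frozen} for the metric $g_{ij}(y)$.

We apply in turn \eqref{eq:down}, the minimality of $h$, \eqref{eq:move} and \eqref{eq:jensen}:
\begin{equation}\label{eq:chain}
\begin{aligned}
\int_{B_R}f(x,h)\,dx&\leq(1+cR^\alpha)\int_{B_R}f(y,h)\,dx\leq(1+cR^\alpha)\int_{B_R}f(y,\omega_\varepsilon)\,dx\\
&\leq(1+cR^{\alpha/2})\int_{B_R}f(x,\omega_\varepsilon)\,dx\leq cE .
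\end{aligned}
\end{equation}
By \eqref{eq:growth}, this contains the first estimate in \eqref{eq:comp}.

On $B_R$ we have $q'\leq p'(x)$, so $\sigma\in L^{q'}(B_R)$. By \eqref{eq:EL}, $\sigma$ annihilates $X$, and in particular $\int_{B_R}\sigma\cdot(h-\omega_\varepsilon)\,dx=0$. Hence, by Lemma~\ref{lem:moll} and \eqref{eq:chain},
\[
\int_{B_R}D(x,h)\,dx=\int_{B_R}D(x,\omega_\varepsilon)\,dx+\int_{B_R}\bigl(f(x,h)-f(x,\omega_\varepsilon)\bigr)\,dx\leq cR^{\alpha/2}E .
\]
The second estimate in \eqref{eq:comp} follows by integrating \eqref{eq:conv} with $\xi=h(x)$ and $\lambda=R^{\alpha/4}$.
\end{proof}

\subsection{H\"older continuity of $\omega$}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let the eigenvalues of $g_{ij}$ lie in $[\ell^{-1},\ell]$ on $\Omega$, and set
\[
\theta=\frac{\alpha}{4(n+\beta)}\in(0,1),\qquad\text{so that}\qquad\frac\alpha4-n\theta=\beta\theta=2\gamma p^+ .
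\]
Given an open set $\Omega'\Subset\Omega$, fix $0<r_0<\operatorname{dist}(\Omega',\partial\Omega)$ with $r_0^\theta<1/(6\ell)$. Constants may now depend on $r_0$. All balls are centered at a point $x_0\in\Omega'$, and we write
\[
\Phi(r)=\fint_{B_r}e\,dx\geq1 .
\]

For $0<r\leq r_0$ put $\rho=r^{1+\theta}$, and let $h$ be given by Proposition~\ref{prop:comp} with $R=r/3$. Then $\rho<R/(2\ell)$, so \eqref{eq:UH} applies by Remark~\ref{rem:metric}. By \eqref{eq:comp}, its right-hand side is at most $c\,\Phi(r)^{1/q}$. Since $1\leq p(x)\leq q$ on $B_\rho$, the constant form $\xi=h(x_0)$ satisfies
\[
|\xi|^{p(x)}\leq c\,\Phi(r),\qquad|h(x)-\xi|^{p(x)}\leq c\,r^{\beta\theta}\Phi(r)\qquad\text{for }x\in B_\rho .
\]
Adding the second estimate in \eqref{eq:comp}, we arrive at
\begin{equation}\label{eq:step}
\fint_{B_\rho}|\omega-\xi|^{p(x)}\,dx\leq c\,\bigl(r^{\alpha/4-n\theta}+r^{\beta\theta}\bigr)\Phi(r)\leq c\,r^{\beta\theta}\Phi(r).
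\end{equation}

Since $e\leq c(1+|\xi|^{p(x)}+|\omega-\xi|^{p(x)})$, it follows that $\Phi(r^{1+\theta})\leq c\,\Phi(r)$ for all $r\leq r_0$. Write this constant as $(1+\theta)^L$ with $L\geq0$. Every $r\in(0,r_0]$ equals $s^{(1+\theta)^j}$ for some $s\in(r_0^{1+\theta},r_0]$ and some integer $j\geq0$. Here $\Phi(s)\leq c$ because $e\in L^1(\Omega)$, and $(1+\theta)^j\leq\log(1/r)$ because $s<1/6$. Therefore
\[
\Phi(r)\leq(1+\theta)^{jL}\Phi(s)\leq c\Bigl(\log\frac1r\Bigr)^L .
\]
We insert this into \eqref{eq:step}. As $(1+\theta)/2<1$, the logarithm can be absorbed:
\[
\fint_{B_\rho}|\omega-\xi|^{p(x)}\,dx\leq c\,r^{\beta\theta(1+\theta)/2}=c\,\rho^{\gamma p^+}.
\]
Finally, $\tau\leq\delta+\delta^{1-p^+}\tau^{p(x)}$ for $\tau\geq0$ and $0<\delta\leq1$. With $\tau=|\omega-\xi|$ and $\delta=\rho^\gamma$ we get
\[
\fint_{B_\rho}|\omega-\xi|\,dx\leq c\rho^\gamma .
\]
The point $x_0\in\Omega'$ and the radius $\rho\leq r_0^{1+\theta}$ are arbitrary, so this is Campanato's condition \eqref{eq:camp}.
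\end{proof}

\begin{remark}
The exponent $\gamma$ does not depend on $M$, and the proof uses only the $C^{0,\alpha}$ regularity of the metric. If $u$ solves the second-order system obtained by putting $\omega=du$ in \eqref{eq:main}, the theorem says that $du$ is locally H\"older continuous. The passage from $du$ to $\nabla u$ in the Coulomb gauge is linear Schauder theory, for which we refer to \cite[Section~5]{BSS}.
\end{remark}

\subsection{Global H\"older continuity}

\begin{theorem}\label{th:global}
Let $M$ be compact and $0<\alpha<1$. Let $p,a\in C^{0,\alpha}(M)$ satisfy \eqref{eq:bounds} and let $F\in C^{0,\alpha}(M;\Lambda^{k+1})$. If a solution $\omega$ of \eqref{eq:main} satisfies one of the two boundary conditions of Definition~\ref{def:bc}, then $\omega\in C^{0,\gamma}(M;\Lambda^{k+1})$, with $\gamma$ as in Theorem~\ref{th:main}.
\end{theorem}

\begin{proof}
We use the reflection employed in \cite{Ham,BSS}. Near a boundary point there are $C^{1,1}$ coordinates in which $M$ is the upper half $B^+$ of a ball $B$ centered at the origin, and $g_{in}=\delta_{in}$ on $\Gamma=B\cap\{x^n=0\}$; see \cite[Chapter~7]{Mor}. On $\Gamma$, the normal part of a form consists of the terms containing $dx^n$, and the tangential part of the remaining terms. The matrix $G$ preserves this splitting on $\Gamma$.

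I. (\emph{Correction of $F$ in the Dirichlet case}) We first reduce to the case where $F$, or equivalently $H=\sqrt g\,GF$, has zero tangential part on $\Gamma$. Let $H^0(x')$ be the tangential part of $H(x',0)$, and let $\widetilde m$ be a mollifier on $\mathbb{R}^{n-1}$. After shrinking $B$, define
\[
w(x)=x^n\int\widetilde m(z)H^0(x'+x^nz)\,dz,\qquad Z=\sum_{j=1}^n\frac{\partial}{\partial x^j}\lrcorner\,(dx^n\wedge\partial_jw).
\]
Differentiating the kernel gives $\partial_jw=\int m_j(z)H^0(x'+x^nz)\,dz$, where $m_j=-\partial_j\widetilde m$ for $j<n$ and $m_n=\widetilde m-\operatorname{div}(z\widetilde m)$. Since $\int m_j=\delta_{jn}$, the form $Z$ is $C^{0,\alpha}$ up to $\Gamma$ and equals $H^0$ there. Since $w=0$ on $\Gamma$, for all $\phi\in C_c^\infty(B;\Lambda^k)$ we have
\[
\int_{B^+}Z\cdot d\phi\,dx=-\int_{B^+}(dx^n\wedge w)\cdot dd\phi\,dx=0 .
\]
So we may replace $H$ by $H-Z$.

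II. (\emph{Reflection}) Let $S(x',x^n)=(x',-x^n)$. Extend $a$, $p$ and the metric to $B$ by pulling them back under $S$. Extend $\omega$ and $F$ by $\pm S^*\omega$ and $\pm S^*F$, with the upper sign in the Neumann case and the lower sign in the Dirichlet case. The extended metric is Lipschitz. The extended $F$ is $C^{0,\alpha}$, because its odd components vanish on $\Gamma$. Denote by $J$ the form paired with $d\phi$ in \eqref{eq:weak}. For $\phi\in C_c^\infty(B;\Lambda^k)$ and a smooth scalar $(n-k-2)$-form $\chi$ with compact support in $B$,
\[
\int_B\langle J,d\phi\rangle\,dV=\int_{B^+}\langle J,d(\phi\pm S^*\phi)\rangle\,dV,\qquad
\int_B\omega\wedge d\chi=\int_{B^+}\omega\wedge d(\chi\mp S^*\chi).
\]
In the Dirichlet case both integrals vanish by Definition~\ref{def:bc}, since $\phi-S^*\phi$ has zero tangential part on $\Gamma$. In the Neumann case the first one vanishes by definition. For the second, put $\widetilde\chi=\chi-S^*\chi$ and $\zeta_j=\min\{1,(jx^n-1)_+\}$. Then $\int_{B^+}\omega\wedge d(\zeta_j\widetilde\chi)=0$. Since $|dx^n\wedge\widetilde\chi|\leq cx^n$, the forms $d(\zeta_j\widetilde\chi)$ are uniformly bounded and converge pointwise to $d\widetilde\chi$, so the second integral vanishes too.

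Thus the extended form is a local weak solution in $B$, and Theorem~\ref{th:main} applies to it.
\end{proof}

\begin{remark}\label{rem:neumann}
The Neumann condition of \cite{BSS} reads $\nu\lrcorner\bigl((\mu^2+|\omega|^2)^{(p(x)-2)/2}\omega\bigr)=0$. It is defined there by admitting all Lipschitz $\phi$ in \eqref{eq:weak}, and $\nu\lrcorner F=0$ is not listed as a hypothesis. That integral identity expresses $\nu\lrcorner J=0$, which is the stated condition exactly when $\nu\lrcorner F=0$. This is also the only case in which the reflected form $F$ used in \cite{BSS} is continuous. For these reasons we have included $\nu\lrcorner F=0$ in Definition~\ref{def:bc}. We make no claim for $\nu\lrcorner F\neq0$. That case contains the boundary $C^{1,\gamma}$ regularity of the $p$-Laplace system with inhomogeneous Neumann data, which is described as open in \cite{Str}.
\end{remark}

\section{Appendix: algebraic inequalities}\label{sec:app}

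\begin{proof}[Proof of Lemma~\ref{lem:alg}]
We start with \eqref{eq:down} and \eqref{eq:up}. They are trivial if $\mu=0$ and $\xi=0$, so we exclude this case. For $s\in[0,1]$, let $b_s,G_s,H_s,p_s$ interpolate linearly between the values of the coefficients at $y$ (for $s=0$) and at $x$ (for $s=1$). Put
\[
T_s=(\mu^2+G_s\xi\cdot\xi)^{1/2}>0,\qquad f_s=K+b_sT_s^{p_s}-H_s\cdot\xi .
\]
The interpolated coefficients obey the same bounds as the original ones, so $f_s\geq1+c^{-1}|\xi|^{p_s}$. Their derivatives in $s$ are bounded by $c|x-y|^\alpha$. Hence
\[
\partial_sf_s\leq c|x-y|^\alpha f_s+(p(x)-p(y))\,b_sT_s^{p_s}\log T_s,
\qquad -1\leq T_s^{p_s}\log T_s\leq cf_s\log(2+|\xi|).
\]
It follows that $\partial_s\log f_s\leq c|x-y|^\alpha$ if $p(x)\leq p(y)$, and that $\partial_s\log f_s\leq c|x-y|^\alpha\log(2+|\xi|)$ in all cases. Integration over $[0,1]$ gives \eqref{eq:down} and \eqref{eq:up}.

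For \eqref{eq:conv} we fix $x$ and write $p=p(x)$, $\omega=\omega(x)$. We may assume that $\xi\neq\omega$. At $\zeta\neq0$, the Hessian of $f(x,\cdot)$ is at least $c^{-1}(\mu+|\zeta|)^{p-2}$ times the identity. On the segment from $\omega$ to $\xi$ we have $|\zeta|\leq|\omega|+|\xi|$, and on one of its two end quarters we have $|\zeta|\geq\frac12\max\{|\omega|,|\xi|\}$. Using the first bound for $p<2$ and the second for $p\geq2$ in Taylor's formula, we get the standard inequality
\[
D(x,\xi)\geq c^{-1}(\mu+|\omega|+|\xi|)^{p-2}|\omega-\xi|^2 .
\]
If $p\geq2$, this gives $|\omega-\xi|^p\leq cD(x,\xi)$. If $|\omega-\xi|\leq\lambda(1+|\xi|)$, then $|\omega-\xi|^p\leq c\lambda f(x,\xi)$. In the remaining case $p<2$ and $\mu+|\omega|+|\xi|\leq c\lambda^{-1}|\omega-\xi|$, so
\[
D(x,\xi)\geq c^{-1}\lambda^{2-p}|\omega-\xi|^p\geq c^{-1}\lambda\,|\omega-\xi|^p .\qedhere
\]
\end{proof}

\end{document}
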